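\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}
\newcommand \be {\begin{equation}}
\newcommand \ee {\end{equation}}
\newcommand \RR {\mathbb{R}}
\newcommand \del \partial
\newcommand \eps \epsilon
\newcommand \nablac {\nabla_g \! \cdot \!}
\newcommand \TT {\mathcal{T}}
\newcommand \PP {\mathcal{P}}
\newcommand \KK {\mathcal{K}}
\newcommand \one {\mathbf{1}}
\newcommand \wto {\rightharpoonup}

\begin{document}

\title[Hyperbolic Conservation Laws on Surfaces]
{Hyperbolic Conservation Laws on Surfaces.
\\
The Large-Time Behavior of Entropy Solutions}
\author{Claude}
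\date{Autonomous unpublished manuscript}
\thanks{\textit{AMS Subject Classification:} 35L65, 35B40, 58J45, 37E35.}

\begin{abstract}
We determine the large-time behavior of entropy solutions of scalar conservation laws with divergence-free flux on a closed surface. First, we prove that every bounded entropy solution is asymptotic, strongly in $L^1$, to a unique solution that exists for all real times and dissipates no entropy. The flux is only assumed to be smooth: no nonlinearity condition is imposed, the total variation may blow up, and the orbit need not be precompact. Second, on the $2$-sphere, we give a necessary and sufficient condition on the flux for all solutions to converge to steady states. This condition holds for typical fluxes, whereas there is no flux on the sphere for which all solutions decay to their mean. An example shows that the first result is false in dimension three.
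\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the behavior, as $t \to \infty$, of entropy solutions of
\be
\del_t u + \nablac f(u,\cdot) = 0, \qquad u(0,\cdot) = u_0 \in L^\infty(M),
\label{IN.1}
\ee
where $(M,g)$ is a closed surface, that is, a compact, connected, two-dimensional Riemannian manifold without boundary. The flux $f=f(\xi,x)$ is a vector field on $M$ depending on a real parameter $\xi$, and it is smooth in both variables. We always take it to be divergence-free:
\be
\nablac f(\xi,\cdot) = 0, \qquad \xi \in \RR.
\label{IN.2}
\ee
Entropy solutions are the bounded weak solutions satisfying
\be
\del_t U(u) + \nablac F(u,\cdot) \leq 0, \qquad \del_\xi F = U' \, \del_\xi f,
\label{IN.3}
\ee
for all convex functions $U$, with $F(0,\cdot)=0$. Their existence, uniqueness, and $L^1$ stability were proved by Ben-Artzi and LeFloch \cite{BL}, who were motivated in particular by geophysical flows on the sphere.

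On a flat torus, for a flux independent of $x$, the large-time behavior is classical. The decay of a periodic solution to its mean goes back to Lax \cite{Lax}. It was extended to several dimensions by Engquist and E \cite{EE} and by Chen and Frid \cite{CF}, and sharp conditions on the flux were found by Dafermos \cite{D} and Panov \cite{P}. In that setting the equation is invariant under translations, so that the $L^1$ contraction property makes every orbit precompact. The limit set of a precompact orbit is then described by the theory of Dafermos and Slemrod \cite{DS}.

On a general surface there are no translations. Amorim, Ben-Artzi, and LeFloch \cite{ABL} looked for a substitute in the total variation along a vector field that commutes with the flux. They found that, on the sphere, this essentially requires \eqref{IN.1} to split into a family of one-dimensional equations, and they pointed out that the total variation may blow up as $t \to \infty$. The general bound on the total variation is exponential in time \cite{BL}, and the diminishing property corresponds to Killing fields \cite{LM}. The late-time behavior on the sphere was later explored numerically by Ben-Artzi, Falcovitz, and LeFloch \cite{BFL} and by Beljadid, LeFloch, and Mohammadian \cite{BLM}. We know of no published theorem describing it for a general flux. Our two main results provide such a description.

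First, on any closed surface and for any smooth flux satisfying \eqref{IN.2}, every entropy solution is asymptotic in $L^1$ to a unique \emph{free solution}. By this we mean a solution, defined for all $t \in \RR$, each of whose level sets is simply carried by the corresponding characteristic flow (Theorem~\ref{LT-2}). This free solution is almost periodic, except in a region where the equation is exactly linear. Thus, although the geometry may amplify gradients without bound, linearity is the only possible cause of a loss of compactness.

Second, on the sphere, we characterize the fluxes for which every solution converges to a steady state (Theorem~\ref{SP-1}). There are exactly two obstructions, both exceptional: a region of linear transport, and an open set of closed characteristics with a common period. The limit is in general not constant. On surfaces of higher genus, in contrast, solutions with mean $c$ converge to $c$ as soon as the single flow associated with this value is weakly mixing and the flux is not affine near $c$ (Corollary~\ref{LT-3}).

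The proof starts from the only symmetry left, translation in time. It bounds the spatial divergence of every entropy flux, and in two dimensions this suffices to apply the div--curl lemma. We borrow this device from Tadmor, Rascle, and Bagnerini \cite{TRB}; see also \cite{EE}. It shows that oscillations can survive only where the characteristic directions of different values of $u$ are parallel. Because the total entropy dissipation is finite, parallelism must persist along entire characteristics, and we deduce that the equation is one-dimensional there. An ergodic argument then eliminates all oscillations outside the linear region, and the contraction property allows us to join the linear and nonlinear parts. Our results are qualitative: we obtain no rate of convergence, and \eqref{IN.2} is essential to the method.

The paper is organized in five further sections. Section~2 contains the statement for a general surface and some basic tools. Section~3 studies the regions where the equation is one-dimensional, and Section~4 completes the proof. The sphere is treated in Section~5. In Section~6 we show that the main theorem fails in dimension three.

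\section{Large-time behavior on a general surface}

\subsection{Statement of the result}

We write
$$
a_\xi := \del_\xi f(\xi,\cdot), \qquad b_\xi := \del_\xi^2 f(\xi,\cdot).
$$
Both fields are divergence-free. In particular, the flow $\Phi^\xi_t$ of $a_\xi$ preserves the volume element $dv_g$. The letter $J=[k,l]$ always denotes a compact interval with $k<l$.

\begin{definition}
\label{LT-1}
1. A bounded function $v:\RR\times M \to \RR$ is a {\bf free solution} if, for every $t \in \RR$ and almost every $\xi$,
$$
\{ v(t) > \xi \} = \Phi^\xi_t \big( \{ v(0) > \xi \} \big) \quad \text{up to a null set.}
$$
It is {\bf almost periodic} if $\{v(t) : t \in \RR\}$ is precompact in $L^1(M)$, and it is a {\bf steady state} if it does not depend on $t$.

2. Let $L_J$ be the set of points $x \in M$ such that the map $t \mapsto \Phi^\xi_t(x)$ is the same for all $\xi \in J$. The {\bf linear region} of the flux is
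$$
L := \bigcup_J L_J \times \operatorname{int} J \subset M \times \RR.
$$
\end{definition}

Free solutions are the solutions on the whole time axis for which \eqref{IN.3} holds with equality. Two free solutions remain at a constant $L^1$ distance from each other. The set $L_J$ is closed and invariant under $\Phi^\xi$ for $\xi \in J$, and it is enough to use intervals with rational endpoints in the definition of $L$.

\begin{theorem} {\rm (Large-time behavior on a surface.)}
\label{LT-2}
Let $f$ be a smooth, divergence-free flux on a closed surface $M$, and let $u$ be the entropy solution of \eqref{IN.1} with data $u_0 \in L^\infty(M)$.

1. There exists a unique free solution $u_\infty$ such that
\be
\lim_{t \to \infty} \| u(t) - u_\infty(t) \|_{L^1(M)} = 0.
\label{LT.1}
\ee

2. There exist almost periodic free solutions $u_- \le u_\infty \le u_+$ such that, for every $t$ and almost every $x$, one has $x \in L_J$ for all $J \subset \big(u_-(t,x), u_+(t,x)\big)$.
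\end{theorem}

Between $u_-$ and $u_+$, the solution $u_\infty$ is advected like a passive scalar. If $L$ is a null set, then $u_-=u_+$, so that every orbit is precompact and asymptotically almost periodic. This includes fluxes with no regularizing effect at all, such as $f(u,x)=u^2 X(x)$. If $L$ is not null, compactness may fail, as it does for a linear shear flow. Observe also that the map $u_0 \mapsto u_\infty(0)$ preserves order and mass and is a contraction in $L^1$, by \eqref{LT.1}.

\begin{corollary} {\rm (Decay to the mean.)}
\label{LT-3}
Suppose that the flow $\Phi^c$ is weakly mixing for some $c \in \RR$. Then all entropy solutions with mean value $c$ converge to $c$ in $L^1(M)$ if and only if $f$ is not affine in $\xi$ on any neighborhood of $c$.
\end{corollary}

Weak mixing is typical among minimal area-preserving flows with simple saddles on surfaces of genus at least two \cite{U}. It never occurs on the sphere.

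\subsection{Kinetic formulation and basic properties}

Let $S_t$ denote the entropy semigroup. By \cite{BL}, it preserves order, constants, and integrals, it is a contraction in $L^1(M)$, and its orbits are continuous in $L^1(M)$.

Fix $R > \|u_0\|_{L^\infty}$ and set $\Omega := M \times (-R,R)$. Until the end of Section~4 we take $J \subset (-R,R)$ and write $L$ for $L \cap \Omega$. For $|v| \le R$ let $\chi[v](x,\xi) := \one_{\{\xi < v(x)\}}$, so that
$$
\|\chi[v]-\chi[w]\|_{L^1(\Omega)} = \|v-w\|_{L^1(M)}.
$$
We abbreviate $\chi(t) := \chi[u(t)]$. The inequalities \eqref{IN.3} for $U(u)=(u-\xi)_+$ yield the kinetic formulation of Lions, Perthame, and Tadmor \cite{LPT}:
\be
\del_t \chi + \nablac (\chi \, a_\xi) = \del_\xi m,
\qquad
m\big( (s,t) \times \Omega \big) = \frac12 \int_M \big( u(s)^2 - u(t)^2 \big) \, dv_g,
\label{LT.2}
\ee
where $m$ is a non-negative measure supported in $|\xi| \le \|u_0\|_{L^\infty}$. In particular, $m$ has finite total mass.

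The operators
$$
(\TT_t p)(x,\xi) := p\big( \Phi^\xi_{-t}(x), \xi \big)
$$
form a strongly continuous group of isometries of $L^1(\Omega)$ and of $L^2(\Omega)$, which leaves $\one_L$ invariant. A function $v$ is a free solution precisely when $\chi[v(t)] = \TT_t \chi[v(0)]$ for all $t$.

A function $p : \Omega \to [0,1]$ will be called \emph{monotone} if $p(x,\cdot)$ is non-increasing, up to null sets, for almost every $x$. Monotone functions form a closed convex subset of $L^2(\Omega)$, so this property passes to weak limits. For such $p$ we set
$$
O(p) := \{ 0 < p < 1 \}.
$$
Up to a null set, the fiber of $O(p)$ over $x$ is an open, possibly empty, interval $I_x(p)$.

We say that $p$ is a \emph{free state} if $\TT_t p$ is monotone for every $t \in \RR$. In that case each of the functions $\one_{\{p>\theta\}}$, $0 \le \theta<1$, and $\one_{\{p=1\}}$ has the form $\chi[v(0)]$ for a free solution $v$. Since $|\chi - p| = \int_0^1 |\chi - \one_{\{p>\theta\}}| \, d\theta$ when $\chi \in \{0,1\}$, the contraction property gives, for every free state $p$,
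\be
\| \chi(s+t) - \TT_t p \|_{L^1(\Omega)} \le \| \chi(s) - p \|_{L^1(\Omega)}, \qquad s,t \ge 0.
\label{LT.3}
\ee

\begin{lemma}
\label{LT-4}
If $t_n \to \infty$ and $\chi(t_n) \wto p$ in $L^2(\Omega)$, then $\chi(t_n+t) \wto \TT_t p$ for every $t \in \RR$. In particular, $p$ is a free state.
\end{lemma}

\begin{proof}
Let $\varphi \in C_c^\infty(\Omega)$. Testing \eqref{LT.2} with $\TT_{s-t_n} \varphi$, for $s$ between $t_n$ and $t_n+t$, we get
$$
\Big| \int_\Omega \chi(t_n+t) \, \TT_t \varphi - \int_\Omega \chi(t_n) \, \varphi \Big|
\le C(\varphi,t) \, m\big( (t_n - |t|, \infty) \times \Omega \big).
$$
The right-hand side tends to zero.
\end{proof}

We write $u \vee v := \max(u,v)$, $\min(u,v)$ for the minimum, and $[u]_J := \min(u \vee k, l)$. The next lemma says that, at late times, truncations of a solution are nearly solutions.

\begin{lemma}
\label{LT-5}
For every $J=[k,l]$,
$$
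\lim_{s \to \infty} \, \sup_{t \ge 0} \, \big\| S_t [u(s)]_J - [u(s+t)]_J \big\|_{L^1(M)} = 0.
$$
\end{lemma}

\begin{proof}
For each $c$ the function $t \mapsto \int_M u(t) \vee c$ is non-increasing and bounded. Let $\delta_c(s)$ be its total decrease on $[s,\infty)$, so that $\delta_c(s) \to 0$.

Set $y(t) := S_t(u(s) \vee k)$. Then $y(t) \ge u(s+t) \vee k$, and conservation of mass gives $\|y(t) - u(s+t) \vee k\|_{L^1} \le \delta_k(s)$. Similarly, $S_t [u(s)]_J \le \min(y(t),l)$, and the integral of the difference is
$$
\int_M \min(y(t),l) - \int_M \min(y(0),l) = \int_M y(0) \vee l - \int_M y(t) \vee l \le \delta_l(s).
$$
Hence the supremum in the statement is at most $\delta_k(s)+\delta_l(s)$.
\end{proof}

\begin{lemma}
\label{LT-6}
Let $W \subset M$ be a Borel set invariant under $\Phi^\xi$ for all $\xi \in J=[k,l]$, and let $z_0$ take values in $J$. Then the restriction of $S_t z_0$ to $W$ depends only on the restriction of $z_0$ to $W$, and $\int_W S_t z_0 = \int_W z_0$.
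\end{lemma}

\begin{proof}
The functions $w := k + (l-k) \one_W$ and $w' := k+(l-k) \one_{M \setminus W}$ are steady states. Set $y := S_t \min(z_0,w)$ and $y' := S_t \min(z_0,w')$. By comparison, $y-k$ and $y'-k$ are non-negative, vanish outside $W$ and $M \setminus W$ respectively, and are bounded by $S_t z_0 - k$. Thus
$$
(y-k)+(y'-k) \le S_t z_0 - k.
$$
Both sides have the same integral, so $S_t z_0 = y$ on $W$. Both claims follow.
\end{proof}

\begin{lemma}
\label{LT-7}
Let $x \in M$ and let $I$ be an open interval such that, for almost every $\xi \in I$, either $(x,\xi) \in L$ or $a_\xi(x)=0$. Then $x \in L_J$ for all $J \subset I$.
\end{lemma}

\begin{proof}
Fix $t$. The smooth map $\xi \mapsto \Phi^\xi_t(x)$ is locally constant where $(x,\xi) \in L$, and it equals $x$ where $a_\xi(x)=0$. Its derivative therefore vanishes almost everywhere in $I$.
\end{proof}

\section{Regions where the equation is one-dimensional}

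For $J=[k,l]$, let $W_J$ be the set of points $x$ with $a_k(x) \ne 0$ for which there is a function $\lambda(\cdot,x) : J \to (0,\infty)$ such that
\be
a_\xi = \lambda(\xi,x) \, a_k \quad \text{along the whole curve } s \mapsto \Phi^k_s(x), \qquad \xi \in J.
\label{OD.1}
\ee
This is a Borel set. On it, $\lambda = g(a_\xi,a_k)/|a_k|_g^2$ is smooth in $\xi$ and constant along the flow, and
$$
\Phi^\xi_t(x) = \Phi^k_{\lambda(\xi,x) t}(x).
$$
In particular, $W_J$ is invariant under $\Phi^\xi$ for all $\xi \in J$. We first give a criterion for a point to belong to $W_J$, and then describe the large-time behavior on this set.

\subsection{A rigidity property}

For tangent vectors $X,Y$ we write $X \wedge Y := \omega(X,Y)$, where $\omega$ is the area form of a local orientation. Only the vanishing of this quantity will matter.

\begin{lemma}
\label{OD-1}
Let $p$ be a free state such that, for every $t \in \RR$, one has $a_\xi \wedge b_\xi = 0$ almost everywhere on $O(\TT_t p)$. Then, for almost every $x$, one has $x \in W_J$ for all $J \subset I_x(p)$ on which $\xi \mapsto a_\xi(x)$ does not vanish.
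\end{lemma}

\begin{proof}
Since $a_\xi$ and $b_\xi$ are divergence-free and $M$ has dimension two, Cartan's formula gives
$$
\omega\big([a_\xi,b_\xi], \cdot \big) = - d (a_\xi \wedge b_\xi).
$$
The differential of a smooth function vanishes almost everywhere on its zero set. Hence $[a_\xi,b_\xi]=0$ almost everywhere on $O(\TT_t p)$, which is the image of $O(p)$ under $(x,\xi) \mapsto (\Phi^\xi_t(x),\xi)$.

Let $Z$ be the set of $(x,\xi)$ such that $a_\xi \wedge b_\xi$ vanishes at $x$ and $[a_\xi,b_\xi]$ vanishes at $\Phi^\xi_t(x)$ for all $t$. Considering rational $t$, we see that $Z$ contains almost all of $O(p)$. Since $Z$ is closed, $\{x\} \times I_x(p) \subset Z$ for almost every $x$.

Fix such a point $x$ and an interval $J=[k,l]$ as in the statement. For $\xi \in J$ we have $b_\xi(x) = \beta(\xi) \, a_\xi(x)$ with $\beta$ continuous. Along the curve $Y(t,\xi) := \Phi^\xi_t(x)$ the bracket vanishes, so that both $a_\xi$ and $b_\xi$ are transported by $D\Phi^\xi_t$. Therefore $b_\xi = \beta(\xi) \, a_\xi$ along the whole curve, and variation of constants gives
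$$
\del_\xi Y(t,\xi) = \int_0^t D\Phi^\xi_{t-s} \, b_\xi(Y(s,\xi)) \, ds = t \, \beta(\xi) \, \del_t Y(t,\xi).
$$
With $\lambda(\xi) := \exp \int_k^\xi \beta$, this says that $Y(t/\lambda(\xi),\xi)$ does not depend on $\xi$. Thus $Y(t,\xi) = Y(\lambda(\xi) t, k)$, and differentiating in $t$ yields \eqref{OD.1}.
\end{proof}

\subsection{Decay along the leaves}

Fix $J=[k,l]$ and $N \ge 1$, and consider the invariant set
$$
W := \{ x \in W_J : \lambda(\xi,x) \le N \text{ for all } \xi \in J \}.
$$
We write $\sigma_s := \Phi^k_s$ and $\Lambda(\xi,x) := \int_k^\xi \lambda(\zeta,x) \, d\zeta$. Let $P$ be the conditional expectation onto the $\sigma$-invariant functions on $W$. The orbits of $\sigma$ need not be closed. The following lemma replaces the scaling argument used for periodic solutions in \cite{CF}.

\begin{lemma}
\label{OD-2}
Let $z_0$ take values in $J$, and set $z(t) := S_t z_0$. Then $P z(t) = P z_0$ on $W$, and
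\be
\lim_{t \to \infty} \frac1t \int_0^t \Lambda(z(t'),\cdot) \, dt' = \Lambda(P z_0, \cdot) \quad \text{in } L^1(W).
\label{OD.2}
\ee
\end{lemma}

\begin{proof}
A $\sigma$-invariant subset of $W$ is invariant under all $\Phi^\xi$, $\xi \in J$. The first claim thus follows from Lemma~\ref{LT-6}.

Choose a Borel representative of $z_0$, and extend $\lambda(\cdot,x)$ outside $J$ by its endpoint values. For $x \in W$, let $\phi_x$ be the viscosity solution of
$$
\del_t \phi + \Lambda(\del_s \phi, x) = 0, \qquad \phi(0,s) = \int_0^s z_0(\sigma_r x) \, dr, \qquad s \in \RR.
$$
We use the following standard facts \cite{CL,KR}. The solution $\phi_x$ is unique and Lipschitz continuous. It depends continuously on the data and the Hamiltonian, hence measurably on $x$. Two solutions differ at $(t,0)$ by at most the maximal difference of their data on $|s| \le Nt$. Finally, $\del_s \phi_x$ is the entropy solution of $\del_t Z + \del_s \Lambda(Z,x) = 0$ with data $z_0(\sigma_s x)$.

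By uniqueness, $\phi_{\sigma_s x}(t,r) = \phi_x(t,r+s) - \phi_x(0,s)$. Hence the function
$$
\hat z(t,x) := \limsup_{n \to \infty} \, n \big( \phi_x(t,1/n) - \phi_x(t,0) \big), \qquad x \in W,
$$
satisfies $\hat z(t,\sigma_s x) = \del_s \phi_x(t,s)$ for almost every $s$. We set $\hat z := k$ outside $W$.

We claim that $\hat z$ is an entropy solution of the conservation law on $M$. Given a convex $U$, we may normalize $F$ by $F(k,\cdot)=0$, since this changes it by a divergence-free field. Then $F(\hat z,\cdot)=0$ outside $W$, while on $W$
$$
F(\xi,x) = Q(\xi,x) \, a_k(x), \qquad Q(\xi,x) := \int_k^\xi U'(\zeta) \, \lambda(\zeta,x) \, d\zeta.
$$
Let $\varphi \ge 0$ be a test function on $[0,\infty) \times M$, and let $\rho \in C_c^\infty(\RR)$ be non-negative with integral $1$. Apply the one-dimensional entropy inequality for $\del_s \phi_x$ to the test function $\varphi(t,\sigma_s x) \rho(s)$, and integrate over $x \in W$. Since $\sigma_s$ preserves the measure, the term containing $\rho'$ drops out, and what remains is the weak form of \eqref{IN.3} for $\hat z$, including the initial term. This proves the claim. By uniqueness and Lemma~\ref{LT-6}, $\hat z = z$ on $\RR_+ \times W$.

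Integrating the Hamilton--Jacobi equation in time and using Fubini's theorem, we obtain, for almost every $x \in W$,
$$
\phi_x(t,0) = - \int_0^t \Lambda(z(t',x),x) \, dt'.
$$
Set $c := Pz_0(x)$. Comparison with the solution $cs - t \Lambda(c,x)$ gives
$$
\big| \phi_x(t,0) + t \, \Lambda(c,x) \big| \le \sup_{|s| \le Nt} \Big| \int_0^s \big( z_0(\sigma_r x) - c \big) \, dr \Big|.
$$
By Birkhoff's theorem the right-hand side is $o(t)$ for almost every $x$. Dominated convergence yields \eqref{OD.2}.
\end{proof}

\begin{proposition}
\label{OD-3}
For every $J$, the function $\chi(t)$ converges in $L^1\big( (W_J \times J) \setminus L \big)$ as $t \to \infty$.
\end{proposition}

\begin{proof}
It suffices to work on the set $W$ above, for each $N$. For $\xi \in J$, let $\pi(t,\cdot,\xi) := P[\chi(t,\cdot,\xi)]$, which is non-increasing in $\xi$. For $c \in [k,l)$ we have
\be
\begin{aligned}
P \, [u(t)]_{[c,l]} & = c + \int_c^l \pi(t,\cdot,\xi) \, d\xi,
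\\
P \, \Lambda\big( [u(t)]_{[c,l]}, \cdot \big) & = \Lambda(c,\cdot) + \int_c^l \lambda(\xi,\cdot) \, \pi(t,\cdot,\xi) \, d\xi.
\end{aligned}
\label{OD.3}
\ee
By Lemma~\ref{LT-5} and the first part of Lemma~\ref{OD-2}, the first expression converges in $L^1(W)$ as $t \to \infty$, for every $c$. A monotone function from $J$ to $[0,1]$ is within $\delta$, in $L^1(J)$, of its averages over a partition of mesh $\delta$. Consequently $\pi(t)$ converges in $L^1(W \times J)$ to some monotone function $\pi_\infty$. Set
$$
\kappa(c,x) := c + \int_c^l \pi_\infty(x,\xi) \, d\xi.
$$

Apply \eqref{OD.2} to $z_0 = [u(s)]_{[c,l]}$ and take the conditional expectation $P$. By Lemma~\ref{LT-5}, we may replace $z(t')$ by $[u(s+t')]_{[c,l]}$, at the cost of an error which tends to zero in $L^1(W)$ as $s \to \infty$. Letting $s \to \infty$ and using \eqref{OD.3}, we find
\be
\Lambda(c,x) + \int_c^l \lambda(\xi,x) \, \pi_\infty(x,\xi) \, d\xi = \Lambda(\kappa(c,x),x).
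\label{OD.4}
\ee
For almost every $x$ this holds for all $c$, by continuity. Fix such a point and drop it from the notation. Since $\kappa' = 1-\pi_\infty$, differentiation of \eqref{OD.4} gives
$$
\big( \lambda(c) - \lambda(\kappa(c)) \big) \, \big( 1 - \pi_\infty(c) \big) = 0 \quad \text{for almost every } c.
$$
Suppose that the interval $(\alpha,\beta) \subset J$ on which $0<\pi_\infty<1$ is not empty. For $c \in (\alpha,\beta)$ we have $c < \kappa(c) < \beta$ and, by continuity, $\lambda(c) = \lambda(\kappa(c))$. The iterates of $c$ under $\kappa$ increase to a fixed point, which must be $\beta$. Hence $\lambda$ is constant on $(\alpha,\beta)$, and therefore $\{x\} \times (\alpha,\beta) \subset L$.

Thus, up to a null set, $(W \times J) \setminus L$ is contained in $B := \{ \pi_\infty = 0 \text{ or } 1 \}$. The sections of $B$ at fixed $\xi$ are $\sigma$-invariant, so that
$$
\int_B |\chi(t) - \pi_\infty| = \int_B |\pi(t) - \pi_\infty| \longrightarrow 0. \qedhere
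$$
\end{proof}

\section{Proof of convergence}

\subsection{Compactness outside the linear region}

In this subsection $u_0$ is smooth. The solution is then classical for a short time, and the contraction property together with \eqref{LT.2} gives
\be
\| u(t+h) - u(t) \|_{L^1(M)} \le C h, \qquad m\big( (t,t+h) \times \Omega \big) \le C h,
\label{PC.1}
\ee
with $C$ independent of $t, h \ge 0$.

We use the div--curl lemma in the following form \cite{Murat,Tartar}. If two sequences of vector fields on a planar domain converge weakly-$*$ in $L^\infty$, and their divergences are bounded as measures, then their wedge product converges weakly to the wedge product of the limits.

\begin{lemma}
\label{PC-1}
If $u_0$ is smooth and $\chi(t_n) \wto p$, then $a_\xi \wedge b_\xi = 0$ almost everywhere on $O(p)$.
\end{lemma}

\begin{proof}
For $\phi \in C_c^\infty(-R,R)$, set $q_\phi(t) := \int \phi(\xi) \, a_\xi \, \chi(t,\cdot,\xi) \, d\xi$. By \eqref{LT.2},
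$$
\nablac q_\phi = - \del_t \int \phi \, \chi \, d\xi - \int \phi' \, m(d\xi).
$$
Average this identity over $(t,t+h)$, use \eqref{PC.1}, and let $h \to 0$. We find that $\nablac q_\phi(t)$ is a measure on $M$ whose mass is bounded uniformly in $t \geq 0$.

In a chart, the div--curl lemma applies to $\sqrt{|g|} \, q_\phi(t_n)$ and $\sqrt{|g|} \, q_\psi(t_n)$. Since $\chi(\xi) \chi(\zeta) = \chi(\xi \vee \zeta)$, it gives, for almost every $x$,
$$
\iint \phi(\xi) \, \psi(\zeta) \, (a_\xi \wedge a_\zeta)(x) \, \big( p(x,\xi \vee \zeta) - p(x,\xi) \, p(x,\zeta) \big) \, d\xi d\zeta = 0.
$$
Letting $\phi,\psi$ range over a countable dense set, we obtain
$$
(a_\xi \wedge a_\zeta)(x) \, p(x,\zeta) \, \big( 1 - p(x,\xi) \big) = 0 \quad \text{for almost all } \xi<\zeta.
$$
Hence $(a_\xi \wedge a_\zeta)(x) = 0$ for all $\xi,\zeta \in I_x(p)$. It remains to differentiate with respect to $\zeta$ at $\zeta=\xi$.
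\end{proof}

\begin{proposition}
\label{PC-2}
If $u_0$ is smooth, $t_n \to \infty$, and $\chi(t_n) \wto p$, then $\chi(t_n) \to p$ strongly in $L^1(\Omega \setminus L)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{LT-4}, $p$ is a free state and $\TT_t p$ is the weak limit of $\chi(t_n+t)$. Lemma~\ref{PC-1} therefore shows that $p$ satisfies the hypothesis of Lemma~\ref{OD-1}. Consequently, almost every $(x,\xi) \in O(p)$ with $a_\xi(x) \ne 0$ belongs to $W_J \times J$ for some $J$ with rational endpoints.

On $(W_J \times J) \setminus L$ the convergence is strong by Proposition~\ref{OD-3}, so $p$ takes only the values $0$ and $1$ there. Thus almost every $(x,\xi) \in O(p)$ either belongs to $L$ or satisfies $a_\xi(x)=0$. By Lemma~\ref{LT-7}, $O(p) \subset L$ up to a null set. Finally, functions with values in $[0,1]$ which converge weakly to a limit with values in $\{0,1\}$ converge strongly.
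\end{proof}

\subsection{Construction of the asymptotic solution}

We need the Jacobs--de Leeuw--Glicksberg decomposition for the measure-preserving flow $\TT_t$; see \cite{EFHN}. The functions in $L^2(\Omega)$ with precompact orbit form a space $L^2(\KK)$ for a $\sigma$-algebra $\KK$, and this space is the closed span of the eigenfunctions. If $E$ is the conditional expectation onto $\KK$, then $\TT_t(\psi - E\psi) \wto 0$ as $t \to \infty$ outside a set of density zero. On the other hand, $\TT_t E\psi$ returns to any neighborhood of $E\psi$ on a set of times of positive lower density. Therefore,
\be
\TT_{t_n} \psi \wto E \psi \quad \text{for some sequence } t_n \to \infty.
\label{PC.2}
\ee

\begin{proof}[Proof of Theorem~\ref{LT-2}]
Uniqueness holds because free solutions remain at constant distance. For existence we study $\tilde\chi(t) := \TT_{-t} \chi(t)$.

\medskip
\emph{Step 1: convergence on $L$.} Let $z_0$ take values in $J=[k,l]$. The function equal to $z_0 \circ \Phi^k_{-t}$ on $L_J$ and to $k$ elsewhere is a free solution. By Lemma~\ref{LT-6}, $S_t z_0 = z_0 \circ \Phi^k_{-t}$ on $L_J$. Taking $z_0 = [u(s)]_J$ and using Lemma~\ref{LT-5}, we see that $\tilde\chi(t)$ is a Cauchy family in $L^1(L_J \times J)$ as $t \to \infty$. Countably many such sets cover $L$, and $0 \le \tilde\chi \le 1$. Hence $\tilde\chi(t)$ converges in $L^1(L)$.

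\medskip
\emph{Step 2: convergence outside $L$, for smooth data.} Choose $t_n \to \infty$ such that $\chi(t_n) \wto p$, and set $p_n := \TT_{-t_n} p$. Since $p$ is a free state, \eqref{LT.3} gives
$$
\| \tilde\chi(t) - p_n \|_{L^1(\Omega)} \le \| \tilde\chi(t_n) - p_n \|_{L^1(\Omega)}, \qquad t \ge t_n.
$$
We split both norms into their parts on $L$ and on $\Omega \setminus L$. The parts on $L$ need not be small, but they nearly cancel, and we get
$$
\| \tilde\chi(t) - p_n \|_{L^1(\Omega \setminus L)}
\le \| \chi(t_n) - p \|_{L^1(\Omega \setminus L)} + \| \tilde\chi(t) - \tilde\chi(t_n) \|_{L^1(L)}.
$$
By Proposition~\ref{PC-2} and Step~1, the right-hand side tends to zero as $n \to \infty$, uniformly in $t \ge t_n$. Thus $\tilde\chi(t)$ converges in $L^1(\Omega)$ to a function $\psi$ with values in $\{0,1\}$, that is,
\be
\| \chi(t) - \TT_t \psi \|_{L^1(\Omega)} \longrightarrow 0.
\label{PC.3}
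\ee
By Proposition~\ref{PC-2}, the set $\{\chi(t) : t \ge 0\}$ is precompact in $L^1(\Omega \setminus L)$. Hence the forward orbit of $\psi \one_{\Omega \setminus L}$ is precompact, and so is its full orbit, because $\TT_t$ is a group of isometries. In other words,
\be
\psi \, \one_{\Omega \setminus L} \in L^2(\KK).
\label{PC.4}
\ee

\medskip
\emph{Step 3: general data.} By the contraction property, $u_0 \mapsto \tilde\chi(t)$ is $1$-Lipschitz in $L^1$ for each $t$. Approximating $u_0$ by smooth functions with values in $(-R,R)$, we obtain \eqref{PC.3} and \eqref{PC.4} for all data.

\medskip
\emph{Step 4: $\psi$ is a free state.} So far we only know that $\TT_t \psi$ becomes monotone in the limit $t \to \infty$. Set $p := E\psi$. By \eqref{PC.2} and \eqref{PC.3}, $p$ is a weak limit of $\chi(t_n)$ with $t_n \to \infty$, so it is a free state by Lemma~\ref{LT-4}.

Since $p$ is a conditional expectation of a function with values in $\{0,1\}$, we have $\psi = p$ outside $O(p)$. Since $L \in \KK$, \eqref{PC.4} gives $\psi = p$ outside $L$, so that $O(p) \subset L$. Applying $\TT_t$ and using Lemma~\ref{LT-7}, we conclude that, for every $t$ and almost every $x$,
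\be
\begin{aligned}
& \TT_t \psi(x,\cdot) = \TT_t p(x,\cdot) \quad \text{outside } I_x(\TT_t p),
\\
& x \in L_J \quad \text{for all } J \subset I_x(\TT_t p).
\end{aligned}
\label{PC.5}
\ee

On $L_J \times J$ the group $\TT_t$ moves all levels $\xi$ by the same map, so it preserves monotonicity in $\xi$. Therefore $\tilde\chi(s)$, its limit $\psi$, and $\TT_t \psi$ are all monotone on $L_J \times J$. In view of \eqref{PC.5}, the function $\TT_t \psi(x,\cdot)$ is non-increasing on $I_x(\TT_t p)$, equals $1$ below this interval, and equals $0$ above it. When the interval is empty, it coincides with the monotone function $\TT_t p(x,\cdot)$. Hence $\psi$ is a free state.

\medskip
\emph{Step 5: conclusion.} Define free solutions by
$$
\chi[u_\infty(0)] = \psi, \qquad \chi[u_-(0)] = \one_{\{p=1\}}, \qquad \chi[u_+(0)] = \one_{\{p>0\}}.
$$
Then \eqref{PC.3} is \eqref{LT.1}, and $u_- \le u_\infty \le u_+$. The solutions $u_\pm$ are almost periodic because $p$ is $\KK$-measurable. Finally, $I_x(\TT_t p) = (u_-(t,x),u_+(t,x))$, so the second part of the theorem follows from \eqref{PC.5}.
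\end{proof}

\begin{proof}[Proof of Corollary~\ref{LT-3}]
If $f$ is affine near $c$, then data with values close to $c$ are merely transported and do not decay. Conversely, suppose that $f$ is not affine near $c$.

Let $v$ be an almost periodic free solution. The functions $v(t)$ are equimeasurable, so $\one_{\{v(t)>c\}}$ is the $L^1$ limit, uniformly in $t$, of $\delta^{-1} \int_c^{c+\delta} \chi[v(t)] \, d\xi$ as $\delta \to 0$. It follows that $\{v(t)>c\} = \Phi^c_t(\{v(0)>c\})$, and that the indicator functions of these sets form a precompact family. By weak mixing, $\{v(0)>c\}$ has zero or full measure. The same holds for $\{v(0)<c\}$.

Apply this to $u_\pm$. If $u_+(0) \le c$ or $u_-(0) \ge c$ almost everywhere, then $u_\infty \equiv c$, since $u_\infty$ has mean $c$. Otherwise $u_-(0) < c < u_+(0)$ almost everywhere, and $L_J$ has positive measure for some $J$ containing $c$ in its interior. This set is closed and invariant under the ergodic flow $\Phi^c$, so $L_J=M$. Then $f$ is affine on $J$, a contradiction.
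\end{proof}

\section{Large-time behavior on the sphere $S^2$}

\subsection{Statement of the criterion}

Let $M=S^2$, with an arbitrary metric. Every divergence-free flux is then Hamiltonian: $a_\xi = \nabla^\perp H_\xi$ for a smooth function $H_\xi(x)$ of $(x,\xi)$.

Let $\PP \subset S^2 \times \RR$ be the set of $(x,\xi)$ such that $x$ lies on a non-stationary periodic orbit of $a_\xi$, and let $\tau(x,\xi)$ be its minimal period. Such an orbit is a regular component of a level set of $H_\xi$. Hence $\PP$ is open and $\tau$ is smooth on $\PP$. By Sard's theorem, almost every $(x,\xi)$ with $a_\xi(x) \ne 0$ belongs to $\PP$.

\begin{theorem} {\rm (Convergence to steady states.)}
\label{SP-1}
For a smooth, divergence-free flux on $S^2$, the following properties are equivalent.
\begin{itemize}
\item[(i)] Every bounded entropy solution converges in $L^1(S^2)$, as $t \to \infty$, to a steady state.
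\item[(ii)] Every free solution is a steady state.
\item[(iii)] Neither of the following occurs:
\begin{itemize}
\item[(a)] for some $J=[k,l]$, the set $\{x \in L_J : a_k(x) \ne 0\}$ has positive measure;
\item[(b)] the period $\tau$ is constant on a non-empty open subset of $\PP$.
\end{itemize}
\end{itemize}
\end{theorem}

Each of (a) and (b) forces $\del_\xi \tau$ to vanish on a set of positive measure. So all solutions converge to steady states whenever $\del_\xi \tau \ne 0$ almost everywhere in $\PP$. This is the typical situation. Indeed, replacing $a_\xi$ by $e^{\eps \xi} a_\xi$ replaces $\del_\xi \log \tau$ by $\del_\xi \log \tau - \eps$. Thus any flux, modified in this way, satisfies (iii) for all but countably many $\eps$.

As an example, take $f(u,x) = G(u) \times x$ on the unit sphere of $\RR^3$, with $G : \RR \to \RR^3$. Here $\tau = 2\pi/|G'(\xi)|$, and all solutions converge to steady states if and only if $|G'|$ is not equal to a non-zero constant on any interval.

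\subsection{Proof of the criterion}

We begin with a local property of time-independent states.

\begin{lemma}
\label{SP-2}
Suppose that $a_\xi \wedge b_\xi \ne 0$ at a point $(x_0,\xi_0) \in \Omega$. Then there exist a neighborhood of this point and a constant $C$ such that every monotone function $p$ invariant under $\TT_t$ satisfies
$$
|\nabla_x p|_g \le - C \, \del_\xi p
$$
in this neighborhood, in the sense of measures.
\end{lemma}

\begin{proof}
By assumption,
$$
(c,r,\xi) := \big( H_\xi(x), \, \del_\xi H_\xi(x), \, \xi \big)
$$
are local coordinates on $\Omega$. We work in a coordinate box on which $|r-r_0|<2\delta$. The flow changes only the coordinate $r$, so $p = G(c,\xi)$ in this box. The derivative of $p$ in $\xi$ at fixed $x$ is $\del_\xi G + r \, \del_c G$. It is non-positive, and it is affine in $r$. Hence
$$
\mu_\pm := - \del_\xi G - (r_0 \pm 2 \delta) \, \del_c G
$$
are non-negative measures. Where $|r-r_0|<\delta$, we have $-\del_\xi p \ge (\mu_+ + \mu_-)/4$, while
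$$
|\del_c G| = \frac{|\mu_+ - \mu_-|}{4 \delta} \le \frac{\mu_+ + \mu_-}{4\delta}.
$$
Since $\nabla_x p = \del_c G \, \nabla H_\xi$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{SP-1}]
Theorem~\ref{LT-2} shows that (ii) implies (i). Conversely, for a free solution $v$ the quantity $\|v(t+h)-v(t)\|_{L^1}$ does not depend on $t$, so it vanishes if $v(t)$ converges.

\medskip
\emph{Property (ii) implies (iii).} If (a) holds, choose a subset $A \subset L_J$ of positive measure, so small that $\Phi^k_t(A) \cap A = \emptyset$ for some $t$. The data $k+(l-k) \one_A$ generate a free solution which is not steady.

If (b) holds, let $\tau = \tau_0$ on $V \times (\xi_0-\delta,\xi_0+\delta) \subset \PP$, with $V$ open. Choose $\varphi \in C_c^\infty(V)$ with $a_{\xi_0}(\varphi) \not\equiv 0$, and set $v_0 := \xi_0 + \eps \varphi$. For small $\eps$ and $0 \le t \le \tau_0$, the map $x \mapsto \Phi^{v_0(x)}_t(x)$ is $C^1$-close to $\Phi^{\xi_0}_t$ and is therefore a diffeomorphism. So the method of characteristics gives a classical solution $v$ on $[0,\tau_0]$. At $t=\tau_0$ this diffeomorphism is the identity on $V$, and it maps the complement of $V$, where $v_0=\xi_0$, to itself. Hence $v(\tau_0) = v_0$, and $v$ extends to a time-periodic classical solution. It is free and not steady.

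\medskip
\emph{Property (iii) implies (ii).} Suppose that (a) fails and that $v$ is a free solution which is not steady. We prove that (b) holds. Set $\psi := \chi[v(0)]$, with $R > \|v\|_{L^\infty}$. By \eqref{PC.4}, applied to $u=v$, the function $\psi \one_{\Omega \setminus L}$ has a precompact orbit. Since (a) fails, almost every point of $L$ is stationary. Hence $\psi$ itself has a precompact orbit.

Let
$$
p := \lim_{t \to \infty} \frac1t \int_0^t \TT_s \psi \, ds.
$$
This is an invariant free state, and it is the conditional expectation of $\psi$ onto the invariant functions. Thus $\psi = p$ outside $O(p)$, and $O(p)$ has positive measure because $v$ is not steady. At stationary points $p=\psi \in \{0,1\}$, so $O(p) \subset \PP$ up to a null set.

The function $\psi-p$ is an orthogonal sum of countably many eigenfunctions $e_j$, with $\TT_t e_j = e^{i \omega_j t} e_j$ and $\omega_j \ne 0$. Almost everywhere on $\PP \cap \{ e_j \ne 0 \}$, periodicity of the orbit forces $\omega_j \tau \in 2 \pi \mathbb{Z}$. Since $\psi - p \ne 0$ on $O(p)$, the period takes only countably many values on $O(p)$, up to a null set. Therefore,
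\be
d\tau = 0 \quad \text{almost everywhere on } O(p).
\label{SP.1}
\ee

Suppose first that $a_\xi \wedge b_\xi = 0$ almost everywhere on $O(p)$. By Lemma~\ref{OD-1} and \eqref{SP.1}, there are an interval $J=[k,l]$ and a set $A \subset W_J$ of positive measure such that $A \times J \subset \PP$ and $\del_\xi \tau = 0$ on $A \times J$. Since $\tau(x,\xi) = \tau(x,k)/\lambda(\xi,x)$, we get $\lambda \equiv 1$ on $J \times A$. Thus $A \subset L_J$ and (a) holds, a contradiction.

Hence $O(p)$ has a density point in $\PP$ at which $a_\xi \wedge b_\xi \ne 0$. By Lemma~\ref{SP-2}, in a convex coordinate neighborhood of this point, $p$ is non-increasing along all directions of an open cone around $\del_\xi$. By Fubini's theorem, this neighborhood contains two Lebesgue points $(x,\xi_1)$ and $(x,\xi_2)$ of $p$, with $\xi_1<\xi_2$, at which the values of $p$ lie in $(0,1)$. Almost everywhere near their midpoint we then have
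$$
0< p(x,\xi_2) \le p \le p(x,\xi_1) <1.
$$
So $O(p)$ contains a non-empty open subset of $\PP$, up to a null set. By \eqref{SP.1}, $\tau$ is locally constant there, which is (b).
\end{proof}

\subsection{Properties of the limit}

\begin{remark} {\rm (The limit need not be constant.)}
Every flux on $S^2$ has non-constant steady states. This is clear if $a_\xi \equiv 0$ for all $\xi$. Otherwise, choose $\xi_0$ with $H_{\xi_0}$ non-constant and, for small $\eps \neq 0$, solve
$$
v(x) = \xi_0 + \eps \, H_{v(x)}(x)
$$
by the implicit function theorem. Then $\nabla v$ is a non-zero multiple of $(\nabla H_\xi)|_{\xi=v}$, so $v$ is a smooth, non-constant steady state. By the contraction property, no solution starting close to $v$ converges to a constant.
\end{remark}

\begin{remark} {\rm (Regularity of the limit.)}
Apply Lemma~\ref{SP-2} to $p=\chi[v]$ and integrate in $\xi$. It follows that a steady state $v$ with values in $J$ is Lipschitz continuous near every point at which $a_\xi \wedge b_\xi \ne 0$ for all $\xi \in J$, with a constant independent of $v$. Under condition (iii), merely bounded data therefore relax to states which are Lipschitz continuous in such regions.
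\end{remark}

\begin{remark} {\rm (Convergence despite blow-up of the total variation.)}
On the round sphere, with longitude $\varphi$ and colatitude $\theta$, let
$$
f = (u+u^4) \, \omega(\theta) \, \del_\varphi, \qquad \omega(\theta) := 2+\cos \theta.
$$
If $\langle y \rangle \in (-\pi,\pi]$ denotes $y$ modulo $2\pi$, then
$$
u(t,\varphi,\theta) = \Big( \frac{\langle \varphi - \omega(\theta) t \rangle}{4 \, (1+\omega(\theta) t)} \Big)^{1/3}
$$
is an entropy solution on each parallel, hence on $S^2$. Its initial data have bounded variation, and it tends to zero uniformly. Yet it has a spiral shock with length of order $t$ and strength of order $t^{-1/3}$, so its total variation grows at least like $t^{2/3}$. Theorem~\ref{SP-1} thus cannot be obtained from a total variation bound.
\end{remark}

\section{A counterexample in dimension three}

\begin{proposition}
There exist a closed three-dimensional manifold and a smooth, divergence-free flux with $L=\emptyset$ for which some smooth solution is not asymptotic to any free solution and has an orbit that is not precompact in $L^1$.
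\end{proposition}

\begin{proof}
Let $M$ be the unit tangent bundle of a closed hyperbolic surface. Let $\gamma_t$ and $h_s$ be the geodesic flow and the unstable horocycle flow, with generators $X$ and $Y$. They preserve the volume and satisfy $\gamma_t h_s = h_{e^t s} \gamma_t$. The first is mixing and the second is ergodic \cite{H}.

Take $f(u,\cdot) := u X + \frac12 u^2 Y$. Then $b_\xi = Y$ never vanishes, so $L = \emptyset$. The commutation relation gives
$$
\Phi^\xi_t = \gamma_t \, h_{\xi \vartheta(t)}, \qquad \vartheta(t) := 1 - e^{-t}.
$$

Let $v$ be a free solution, and set $E_\xi := \{v(0) > \xi\}$. For almost all $\xi<\zeta$, the inclusion $\Phi^\zeta_t(E_\zeta) \subset \Phi^\xi_t(E_\xi)$ for $t \le 0$ means that $h_s(E_\zeta) \subset E_\xi$ for all $s \le 0$. By ergodicity, either $E_\zeta$ is null or $E_\xi$ has full measure. Hence all free solutions are constant.

Now let $u_0$ be smooth and non-constant, with $|Y(u_0)|<1$. For $0 \le \vartheta \le 1$, the map $\Psi_\vartheta(x) := h_{\vartheta u_0(x)}(x)$ has Jacobian $1+\vartheta \, Y(u_0)>0$ and is homotopic to the identity, so it is a diffeomorphism. Therefore
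$$
u(t) = u_0 \circ \Psi_{\vartheta(t)}^{-1} \circ \gamma_{-t}
$$
is a classical solution for all $t \ge 0$. It is asymptotic to $w \circ \gamma_{-t}$, where $w := u_0 \circ \Psi_1^{-1}$ is not constant. So $u(t)$ stays away from all constants. Since $\gamma_t$ is mixing, $u(t)$ converges weakly to a constant, and hence it has no strongly convergent subsequence as $t \to \infty$.
\end{proof}

\newcommand{\auth}{\textsc}

\end{document}
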